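\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title[$2$-knots with one group and different quandles]{A short proof that the group of a $2$-knot does not determine its quandle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Tanaka and Taniguchi that there are infinitely many triples of $2$-knots with isomorphic knot groups and mutually non-isomorphic knot quandles. It consists of one surgery along a circle and a count of letters in a free product of two cyclic groups, and it produces infinite families in place of triples.
\end{abstract}

\maketitle

\section{Introduction}

By a $2$-knot we mean an oriented $2$-sphere smoothly embedded in $S^4$. Loops in the exterior of a $2$-knot $F$ give its \emph{knot group} $G(F)$, and paths from the boundary of the exterior to a base point give its \emph{knot quandle} $Q(F)$ \cite{Joyce,Matveev}. The quandle determines the group. Tanaka and Taniguchi \cite{TT} proved that the converse fails: there are infinitely many triples of $2$-knots whose groups are isomorphic and whose quandles are mutually non-isomorphic. The aim of this paper is to derive their theorem from textbook facts alone.

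The examples of \cite{TT} are twist spins of torus knots. Their groups are identified through results of Gordon and Milnor, and their quandles are compared through Zeeman's fibration, Inoue's description of the quandle of a fibered knot, and the order of the monodromy. Three later proofs use Suciu's ribbon knots \cite{Suciu}, an infinite family with the group of the trefoil. Jab{\l}onowski \cite{Jab} compares core groups. Yasuda \cite{Yasuda} passes to double branched covers, whose groups Kanenobu and Sumi had distinguished by $\mathrm{SL}(2,\mathbb{C})$-representations. Sakasai and Tanaka \cite{ST} combine Suciu's monodromies, Inoue's description and an isomorphism criterion for generalized Alexander quandles with a commutator calculation for the sixth power of the monodromy.

We start from the group and build the knots afterwards, so that no isomorphism of groups has to be found and no quandle has to be computed. In the group $\langle a,b\mid a^2b^{2n+1}\rangle$, each of the words
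\[
(ab^nab^{n+1})^k\,ab^n \qquad (k=0,1,2,\dots)
\]
is the meridian of a $2$-knot. The quandle of this knot remembers how often the letter $a$ occurs in the word, and hence remembers $k$.

\begin{remark}\label{rem:credit}
The ingredients have earlier sources. Varying the meridian in a fixed group, so that no automorphism relates two choices, is an idea of Plotnick \cite{Plotnick} and Suciu \cite{Suciu}. For $n=1$ our words are Suciu's meridians: they equal $\sigma(\tau^{-1}\sigma)^k$ for the braid generators $\sigma=ab$ and $\tau=ba$ (compare \cite[Section~3]{Yasuda}). Silver, Whitten and Williams \cite{SWW} separated the conjugacy classes of similar elements of torus knot groups by word length in a free product, and then quoted the finiteness of the outer automorphism group, which goes back to Schreier. Proposition~\ref{prop:length} replaces that quotation by a direct argument. Proposition~\ref{prop:realize} is a simple case of the standard construction of knots by surgery (compare \cite{Kervaire}). What we contribute is the short route through these ideas to the theorem on quandles.
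\end{remark}

Section~\ref{sec:pre} recalls what we need about knot quandles and free products. The theorem (Theorem~\ref{theo:main}) is stated and proved in Section~\ref{sec:main}. Appendix~\ref{app:twist}, on which that proof does not depend, shows that the original triples of \cite{TT} can also be handled by group theory.

\section{Preliminaries}\label{sec:pre}

Let $F$ be a $2$-knot with exterior $E$ and base point $p\in E$, so that $G(F)=\pi_1(E,p)$. A path $\alpha$ in $E$ from $\partial E$ to $p$ determines the loop $\mu_\alpha=\alpha^{-1}\cdot m\cdot\alpha$, where $m$ is the positively oriented meridian circle through $\alpha(0)$. The classes of these loops are the \emph{meridians} of $F$, and they form one conjugacy class in $G(F)$. The \emph{knot quandle} $Q(F)$ consists of the homotopy classes of such paths, with the operation $[\alpha]\ast[\beta]=[\alpha\cdot\mu_\beta]$. It is a basic fact that $[\alpha]\mapsto[\mu_\alpha]$ induces an isomorphism from the \emph{associated group}
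\[
\mathrm{As}(Q(F))=\langle\, x\in Q(F)\mid x\ast y=y^{-1}xy \ \ (x,y\in Q(F))\,\rangle
\]
onto $G(F)$; see \cite{Joyce} and \cite[Section~3]{FR}. This is all we use about quandles, and we use it in the following form.

\begin{lemm}\label{lemm:meridian}
If $Q(F)\cong Q(F')$, then some isomorphism $G(F)\to G(F')$ sends meridians to meridians.
\end{lemm}

\begin{proof}
An isomorphism of quandles induces an isomorphism of associated groups that sends generators to generators.
\end{proof}

For an odd integer $q\geq 3$, let $\Gamma_q=\langle a,b\mid a^2,b^q\rangle=\Z/2\ast\Z/q$. We use three standard consequences of the normal form for free products \cite[Section~4.1]{MKS}.
\begin{itemize}
\item The center of $\Gamma_q$ is trivial.
\item Every element of finite order is conjugate to a power of $a$ or of $b$.
\item Two words of the form
\begin{equation}\label{eq:word}
ab^{e_1}ab^{e_2}\cdots ab^{e_s}\qquad (s\geq 1,\ \ e_i\not\equiv 0 \bmod q)
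\end{equation}
are conjugate only if they are cyclic permutations of each other, the exponents being read modulo $q$.
\end{itemize}
If $g\in\Gamma_q$ is conjugate to the word \eqref{eq:word}, then the number $s$ of letters $a$ therefore depends only on $g$. We call it the \emph{length} of $g$.

\section{Knot quandles and lengths of meridians}\label{sec:main}

For $n\geq 1$, put $G_n=\langle a,b\mid a^2b^{2n+1}\rangle$, the group of the $(2,2n+1)$-torus knot. In this section we prove the following theorem, whose last sentence is the main theorem of \cite{TT}.

\begin{theo}\label{theo:main}
For each $n\geq 1$, there are $2$-knots $F_0,F_1,F_2,\dots$ such that
\begin{itemize}
\item[$(1)$] every $G(F_k)$ is isomorphic to $G_n$, and
\item[$(2)$] $Q(F_k)$ and $Q(F_l)$ are not isomorphic for $k\neq l$.
\end{itemize}
In particular, there are infinitely many triples of $2$-knots with mutually isomorphic groups and mutually non-isomorphic quandles.
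\end{theo}

The first proposition supplies the knots, and the second tells them apart.

\begin{prop}\label{prop:realize}
Let $w$ be a word in $x$ and $y$ in which $y$ has exponent sum $1$. Then $\langle x,y\mid w\rangle$ is the group of a $2$-knot with $x$ as a meridian.
\end{prop}

\begin{proof}
Let $U$ be an unknotted oriented $2$-sphere in a small ball in $W=S^1\times S^3$. The group $\pi_1(W\setminus U)$ is free on a meridian $x$ of $U$ and a loop $y$ that generates $\pi_1(W)$. Represent $w$ by an embedded circle $C\subset W\setminus U$, with a tubular neighborhood $N$ disjoint from $U$.

In $W$ the loop $x$ is trivial, so $C$ is homotopic to $S^1\times\{\mathrm{pt}\}$. Homotopic circles in a $4$-manifold are isotopic, and hence $W\setminus\operatorname{int}N$ is diffeomorphic to $S^1\times B^3$. Replacing $N$ by $B^2\times S^2$, we turn $W$ into
\[
(S^1\times B^3)\cup(B^2\times S^2)=\partial(B^2\times B^3)=S^4,
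\]
and $U$ into a $2$-knot. Removing $N$ does not change $\pi_1(W\setminus U)$, because $C$ has codimension $3$. By van Kampen's theorem, attaching $B^2\times S^2$ adds exactly the relation $w=1$.
\end{proof}

\begin{prop}\label{prop:length}
Every automorphism $\varphi$ of $\Gamma_q$ preserves length.
\end{prop}

\begin{proof}
Conjugation preserves length, so we may compose $\varphi$ with inner automorphisms. Since $\varphi(b)$ has order $q$, we may assume that $\varphi(b)=b^j$ with $j$ prime to $q$. Since $\varphi(a)$ has order $2$, it equals $vav^{-1}$ for a reduced word $v$ that does not end in $a$. Conjugating by a power of $b$, which does not change $\varphi(b)$, we may assume that $v$ is empty or begins with $a$. Then $u=\varphi(a)$ is a reduced word that begins and ends with $a$.

Now $\varphi$ sends the word \eqref{eq:word} to $ub^{je_1}ub^{je_2}\cdots ub^{je_s}$. This is again of the form \eqref{eq:word}, and it has at least $s$ letters $a$. Thus $\varphi$ does not decrease length. The same holds for $\varphi^{-1}$, which proves the assertion.
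\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In the free group on $a$ and $b$, put
\[
y=ab^nab^{n+1},\qquad x_k=y^kab^n \quad (k\geq 0).
\]
Since $x_0=ab^n$, $y=x_0^2b$ and $x_k=y^kx_0$, the pairs $(x_0,b)$, $(x_0,y)$ and $(x_k,y)$ are, in turn, free bases. The relator $a^2b^{2n+1}$ has the same image as $y$ in the abelianization of the free group. So when it is rewritten in the basis $(x_k,y)$, the exponent sum of $y$ is $1$. Proposition~\ref{prop:realize} now gives a $2$-knot $F_k$ with group $G_n$ and meridian $x_k$. This proves (1).

Put $q=2n+1$. The element $a^2=b^{-q}$ is central in $G_n$, and the quotient $G_n/\langle a^2\rangle=\Gamma_q$ has trivial center. Hence $\langle a^2\rangle$ is the center of $G_n$, and every automorphism of $G_n$ induces one of $\Gamma_q$. Neither $n$ nor $n+1$ is divisible by $q$, so the image of
\[
x_k=(ab^nab^{n+1})^k\,ab^n
\]
in $\Gamma_q$ has length $2k+1$. If $Q(F_k)\cong Q(F_l)$, then by Lemma~\ref{lemm:meridian} an automorphism of $G_n$ sends $x_k$ to a conjugate of $x_l$. Proposition~\ref{prop:length} gives $2k+1=2l+1$. This proves (2).

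Finally, the sets $\{F_{3i},F_{3i+1},F_{3i+2}\}$ for $i\geq 0$ are infinitely many triples of the required kind.
\end{proof}

\begin{remark}
As in \cite{TT}, infinitely many different groups occur. Indeed, the quotient of $G_n$ by its center has abelianization of order $4n+2$, so the groups $G_n$ are mutually non-isomorphic.
\end{remark}

\appendix
\section{Twist spins of torus knots}\label{app:twist}

Let $p,q,r>1$ be pairwise coprime, and let $\tau^r(t_{p,q})$ denote the $r$-twist spin of the $(p,q)$-torus knot. The triples of \cite{TT} are those in the next proposition. Its statement about groups is due to Gordon \cite{Gordon} (see also \cite{Milnor}), and its statement about quandles to Tanaka and Taniguchi. We give a proof that uses neither the fibration nor the geometry of branched covers. It does not recover the general formula of \cite{TT} for the type of the quandle of a twist spin.

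\begin{prop}
The $2$-knots $\tau^p(t_{q,r})$, $\tau^q(t_{r,p})$ and $\tau^r(t_{p,q})$ have isomorphic groups and mutually non-isomorphic quandles.
\end{prop}

\begin{proof}
The group of $t_{p,q}$ is $\langle a,b\mid a^p=b^q\rangle$, with meridian $m=a^ub^v$, where $qu+pv=1$ \cite[Chapter~3]{BZ}. The group $G$ of $\tau^r(t_{p,q})$ is obtained from it by making $m^r$ central, and $m$ remains a meridian \cite{Zeeman}. Let $A\subset G$ be the central subgroup generated by $a^p$ and $m^r$. Since $u$ is prime to $p$ and $v$ is prime to $q$, the elements $\alpha=a^u$ and $\beta=b^v$ identify $G/A$ with the triangle group
\[
\Delta=\langle\alpha,\beta\mid\alpha^p,\ \beta^q,\ (\alpha\beta)^r\rangle.
\]
This group is non-trivial and does not depend on the ordering of $p,q,r$. It is perfect because $p,q,r$ are pairwise coprime.

Let $G'$ be the commutator subgroup of $G$. As $\Delta$ is perfect, some $z\in A$ generates $G/G'\cong\Z$, and so $G=G'\times\langle z\rangle$. It follows that $G'$ is perfect and is a central extension of $\Delta$. Moreover $H_2(G')=0$, because $G'$ is a retract of $G$ and every knot group has $H_2=0$ \cite{Kervaire}. A central extension with $H_1=H_2=0$ is the universal one \cite[Section~6.9]{Weibel}, so $G'$ is determined by $\Delta$. Hence the three knot groups are isomorphic.

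Suppose that two of the quandles are isomorphic. By Lemma~\ref{lemm:meridian}, a meridian of either knot then has two central powers with coprime exponents, and is therefore central. Since its conjugates generate the knot group, that group is abelian. This is impossible, as it maps onto the non-trivial perfect group $\Delta$.
\end{proof}

\end{document}
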